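# The Negative Viscosity Effect in Strong Fields: Scaling Law and Optimal Waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the rotational viscosity of a dilute suspension of magnetic dipoles in a strong, linearly polarized, periodic field from the Fokker–Planck equation, with no closure approximation and with error bounds. An exact formula first bounds the viscosity at every amplitude, waveform and vorticity. For a large Langevin parameter $\xi$ we then derive a non-Newtonian law in closed form. In a harmonic field the zero-shear viscosity changes sign at the frequency $(4/\pi)D\xi^{1/3}$, where $D$ is the rotational diffusion coefficient, and its negative values grow without bound with $\xi$. Finally, we prove that the lowest rotational viscosity over all waveforms and vorticities is asymptotic to $-(3\pi^{3/2}/16)\,\eta_0\phi\sqrt{\xi/\ln\xi}$, with $\eta_0$ the solvent viscosity and $\phi$ the volume fraction. Alternating pulses separated by pauses attain this value.

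## I. Introduction

A constant magnetic field hinders the rotation of the particles in a flowing ferrofluid and adds a rotational part $\eta_r$ to its viscosity. In a dilute suspension this part saturates at $\frac32\eta_0\phi$ [1]. An alternating field can instead make the particles spin faster than the fluid, so that $\eta_r<0$. The effect was predicted by Shliomis and Morozov [2] and observed by Bacri *et al.* [3]. Pérez-Madrid, Alarcón, Vilar and Rubí [4] derived it from the Fokker–Planck equation and found, to second order in the field,

$$\eta_r=\frac{\eta_0\phi\lambda_0^2}{4\omega_0}\sum_\pm\frac{\omega_0\pm\omega}{4D^2+(\omega_0\pm\omega)^2}.\tag{1}$$

Here $\omega$ is the field frequency, $\omega_0$ is the angular velocity of the fluid, and $\lambda_0=\xi D$, with $\xi=mH/k_BT$ for a moment $m$ and a peak field $H$. Their simulations suggested that the frequency at which $\eta_r$ changes sign hardly depends on the amplitude.

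We solve the same model at large $\xi$ and determine how negative its viscosity can be. The main results are the strong-field law (24), the crossover frequency (26), and the sharp minimum (30).

Finite amplitudes have been studied with approximate closed equations for the magnetization, notably the effective-field equation [5], in refs. [3,6–8], and by Brownian dynamics [4,9]. We know of no earlier controlled strong-field solution, or of any optimization over waveforms. The closest work on the mechanism concerns the analogous motion on a circle. Romanczuk, Müller and Schimansky-Geier [10] described jumps by $\pi$ in each half period, amplification of a small bias and frequency locking, using simulations and formulas with fitted parameters. Three-level drives with pauses were used to enhance diffusion in ref. [11]. We also use two established ideas: the Gaussian description of escape from an unstable point [12], and the auxiliary equation of homogenization theory [13].

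Section II gives the exact formula for the viscosity. Section III estimates the contribution of one passage of the dipole near the field axis. This estimate yields the strong-field law in Section IV and the optimal waveform in Section V. Section VI contains the conclusions.

## II. Response of a dipole to a field of arbitrary amplitude

As in ref. [4], the particles are independent, overdamped spheres carrying rigid dipoles. The fluid rotates about $z$ with angular velocity $\omega_0\ge0$, and the field lies along $x$. The product of moment and field, divided by the rotational friction coefficient, is denoted $\lambda(t)$. It may be any periodic, piecewise smooth function with $|\lambda|\le\lambda_0$, and its mean need not vanish.

Write the orientation as $\mathbf n=(\cos\theta,\sin\theta\cos\psi,\sin\theta\sin\psi)$. The Fokker–Planck equation is $\partial_t\Psi=(\mathcal L+\omega_0\mathcal R)^\dagger\Psi$, with

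$$\mathcal L=-\lambda(t)\sin\theta\,\partial_\theta+D\nabla^2,\qquad \mathcal R=\cos\psi\,\partial_\theta-\cot\theta\sin\psi\,\partial_\psi .\tag{2}$$

Its propagator over one period is smooth and strictly positive. There is therefore a unique periodic state, which is approached exponentially. Brackets denote averages in this state, and a bar denotes a time average. The torque balance gives the mean spin of the particles and the viscosity [4]:

$$\Omega_p=\omega_0-\overline{\lambda\langle n_y\rangle},\qquad \eta_r=\tfrac32\eta_0\phi\,(1-G),\qquad G=\Omega_p/\omega_0 .\tag{3}$$

At $\omega_0=0$ the gain $G$ is defined by continuity.

For the fluid at rest, set

$$U(t,\mathbf n)=\int_t^\infty\lambda(t')\,\mathbb E[n_y(t')\mid \mathbf n(t)=\mathbf n]\,dt'.$$

The integral converges because the periodic state at rest is axially symmetric. The function $U$ is periodic in $t$, smooth on the sphere, and solves $(\partial_t+\mathcal L)U=-\lambda n_y$.

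Now average this same function in the periodic state with *any* $\omega_0$. We have $d\langle U\rangle/dt=-\lambda\langle n_y\rangle+\omega_0\langle\mathcal RU\rangle$, and the left side has zero time average. Hence, exactly,

$$G=\overline{\langle M\rangle},\qquad M=1-\mathcal RU.\tag{4}$$

To first order in the field, $M=1-n_x\int_0^\infty\lambda(t+t')e^{-2Dt'}dt'$. Inserting the linear response of $\langle n_x\rangle$ then reproduces eq. (1).

At arbitrary amplitude, axial symmetry allows us to write $U=(\theta-f)\cos\psi$. Here $f(t,\theta)$ equals $0$ at $\theta=0$ and $\pi$ at $\theta=\pi$, and

$$M=m_1\cos^2\psi+m_2\sin^2\psi,\qquad m_1=\partial_\theta f,\qquad m_2=1-(\theta-f)\cot\theta .$$

Let $r=\tan(\theta/2)$, let a prime denote $r\partial_r=\sin\theta\,\partial_\theta$, and put $A=D/\sin^2\theta$. The equation for $U$ becomes

$$\partial_tf-\lambda f'+Af''=A(f-j),\qquad j=\theta-\sin\theta\cos\theta\in[0,\pi].\tag{5}$$

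Differentiating, with $A'=-2A\cos\theta$ and $j'=2\sin^3\theta$, we find that $g=f'=m_1\sin\theta$ obeys

$$\partial_tg-\lambda g'+(Ag')'=A(g-2m_2\sin\theta).\tag{6}$$

We apply the maximum principle over one period, using right time derivatives at the jumps of $\lambda$. By eq. (5), $f\le j$ at an interior maximum and $f\ge j$ at an interior minimum. Thus $0\le f\le\pi$.

With $\theta_*=\min(\theta,\pi-\theta)$, it follows that $m_2\ge1-\theta_*\cot\theta_*>0$ away from the poles. It also follows that $m_2\sin\theta\le\sqrt{1+\pi^2}$. Since $g$ vanishes at the poles, eq. (6) gives $0\le g\le2\sqrt{1+\pi^2}$. In summary,

$$0\le f\le\pi,\qquad 0\le f'\le7,\qquad M>0\ \text{almost everywhere}.\tag{7}$$

An upper bound on $M$ comes from Bernstein's method. The sphere has positive curvature and the drift has gradient at most $\lambda_0$, so Bochner's identity gives

$$(\partial_t+\mathcal L)|\nabla U|^2\ge-2\lambda_0\left(|\nabla U|^2+|\nabla U|\right).$$

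Since $|U|\le\pi$, we also have $(\partial_t+\mathcal L)U^2\ge2D|\nabla U|^2-2\pi\lambda_0$. At the maximum of $|\nabla U|^2+2\xi U^2$ these inequalities imply $|\nabla U|^2-|\nabla U|\le2\pi\xi$, and hence $|\nabla U|^2\le1+4\pi\xi$. That maximum is therefore at most $1+(4\pi+2\pi^2)\xi$. We conclude that

$$|M-1|\le\sqrt{1+33\xi},\qquad -\tfrac32\sqrt{1+33\xi}\;\le\;\frac{\eta_r}{\eta_0\phi}\;<\;\tfrac32 .\tag{8}$$

These bounds hold for every amplitude, waveform and vorticity. In particular, no waveform raises the viscosity above the static saturation value.

## III. Passage of the dipole near the field axis

We now evaluate the time integral of $M$ while the dipole stays away from one of the poles. In the derivations we take $\lambda_0=1$, so that $D=1/\xi$, and put

$$\ell=\ln\xi,\qquad K=\ell^2,\qquad a(t)=\int^t\lambda\,dt' .$$

The letters $C,c$ denote positive absolute constants, and $\xi$ is assumed larger than an absolute constant.

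In the stereographic coordinate $w=re^{i\psi}$, the motion is the Itô process

$$dw=\left[-\lambda w+\tfrac12\omega_0(1+w^2)\right]dt+\sqrt{D/2}\,(1+|w|^2)\,dB,\tag{9}$$

where $B=B_1+iB_2$ has independent standard Brownian components. A rotation by $\pi$ about $z$ maps

$$w\to-1/w,\qquad \lambda\to-\lambda,\qquad f\to\pi-f,$$

and leaves $\omega_0$ and $M$ unchanged. We call this the *opposite chart*.

Fix an interval $J=[t_0,t_1]$ with $1\le|J|\le\xi$, and an initial value $w(t_0)=w_0$. Define an envelope $b$ for the motion by

$$s(t)^2=D\int_{t_0-1}^te^{2a},\qquad \beta(t)=e^{a(t_0)}|w_0|+Ks(t),\qquad b=e^{-a}\beta .$$

The nonlinear terms of eq. (9) will be measured by

$$\zeta^2=D\int_Jb^2,\qquad \delta=K\zeta+\omega_0\int_Jb .$$

Throughout this section we assume

$$\delta\le1/K,\qquad \omega_0\int_{t_0}^te^a\le Ks(t)\quad(t\in J).\tag{10}$$

If $w^2$ and $|w|^2$ are omitted from eq. (9), the solution at $t_1$ is $\tilde w=\mu+\sigma(\kappa_J+Z)$. Here $Z=Z_1+iZ_2$ has independent standard normal components, and

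$$\mu=e^{a(t_0)-a(t_1)}w_0,\qquad \sigma^2=\frac D2\int_Je^{2a-2a(t_1)},$$

$$\kappa_J=\frac{\omega_0S_J}{\sqrt{2D}},\qquad S_J=\frac{\int_Je^a}{\left(\int_Je^{2a}\right)^{1/2}}.\tag{11}$$

To bound the omitted terms, consider $X=e^aw$, stopped when $|X|$ first reaches $2\beta$. Up to time $t$, its four contributions obey these bounds:

- The linear drift is at most $Ks(t)/2$.
- The nonlinear drift is at most $2\delta\beta(t)$.
- Each component of the linear noise has quadratic variation at most $\beta(t)^2/2K^2$.
- Each component of the nonlinear noise has quadratic variation at most $8\zeta^2\beta(t)^2$.

A continuous martingale starting at zero, with quadratic variation at most $v$, exceeds $x$ in modulus with probability at most $2e^{-x^2/2v}$ [14]. Apply this on a grid of unit time steps, noting that $\beta(t+1)\le C\beta(t)$ because $|\dot a|\le1$. The total noise then stays below $\beta/2$, except with probability $C\xi e^{-cK^2}$. When it does, the process is never stopped.

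The same inequality bounds the nonlinear noise at $t_1$ by $K\zeta\beta(t_1)$. Thus, outside an event of probability at most $\xi^{-10}$,

$$|w|\le2b\ \text{ on }J,\qquad |w(t_1)-\tilde w|\le C\delta\,b(t_1).\tag{12}$$

Below, Itô's formula is applied to the stopped process. The exceptional event contributes less than the stated errors, because $M\le C\sqrt\xi$, $|J|\le\xi$ and $\zeta\ge c/\xi$.

Consider $q(t,w)=f\cos\psi=\theta\cos\psi-U$, which is smooth in $w$. By eq. (7), $|q|\le\pi$ and $|\nabla_wq|\le8/|w|$. These two bounds imply

$$|q(t,w)-q(t,\tilde w)|\le C|w-\tilde w|/|\tilde w|.$$

For a planar Gaussian, $\|1/\tilde w\|_{L^{3/2}}\le C/(|\mu+\sigma\kappa_J|+\sigma)$. Moreover, eq. (10) gives $b(t_1)\le|\mu+\sigma\kappa_J|+CK\sigma$. Therefore

$$\|q(t_1,w(t_1))-q(t_1,\tilde w)\|_{L^{3/2}}\le CK\delta .\tag{13}$$

Next, $(\partial_t+\mathcal L)q=-Aj\cos\psi$ and $\mathcal Rq=M-(1-\theta\cot\theta)\sin^2\psi$. In the $w$ plane, $\mathcal R$ is the vector field $(1+w^2)/2$, which differs from $(1+|w|^2)/2$ by at most $r^2$. Itô's formula thus gives

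$$dq=(\omega_0M+e_1)\,dt+(\sqrt{2D}\,M+e_2)\,dB_1+(\cdots)\,dB_2,\tag{14}$$

with

$$|e_1|\le C\left[D(r+r^2)+\omega_0r\right],\qquad |e_2|\le C\sqrt D\,r .$$

Since $\int_Jb\le\zeta\sqrt{|J|/D}$ and $D|J|\le1$, we have $\int|e_1|\,dt\le C\delta$.

The function $q$ does not depend on $\omega_0$, and eq. (10) remains true if $\omega_0$ is replaced by zero. Applying eqs. (13) and (14) to the fluid at rest, we obtain

$$q(t_0,w_0)=F(0)+O(K^2\zeta),\qquad F(k)=\mathbb E\,q\big(t_1,\mu+\sigma(k+Z)\big).\tag{15}$$

For the actual vorticity we distinguish two cases. If $\omega_0^2|J|\ge2D$, average eq. (14), use eqs. (13) and (15), and divide by $\omega_0$. Since now $\delta/\omega_0\le CK\zeta\sqrt{|J|/D}$, this gives

$$\mathbb E\int_JM\,dt=\frac{F(\kappa_J)-F(0)}{\omega_0}+O\!\left(K^2\zeta\sqrt{|J|/D}\right).\tag{16}$$

If $\omega_0^2|J|<2D$, put $k_0=\omega_0/\sqrt{2D}$, take $B(t_0)=0$, and introduce

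$$Y=\frac{1-\exp\left[-k_0B_1-\frac12k_0^2(t-t_0)\right]}{k_0}.$$

This martingale satisfies $dY=(1-k_0Y)\,dB_1$ and $\|\sup_J|Y|\|_{L^3}\le C\sqrt{|J|}$. It reduces to $B_1$ when $k_0=0$. The drift of the product $qY$ is

$$\sqrt{2D}\,M+e_1Y+e_2(1-k_0Y).$$

The factor $1-k_0Y$ is positive with mean one. By the Cameron–Martin formula, weighting with it removes the vorticity term from $\tilde w$. Hence

$$\mathbb E[q(t_1,\tilde w)Y(t_1)]=[F(\kappa_J)-F(0)]/k_0 .$$

In this case $\delta\le CK\zeta$. Hölder's inequality and eq. (13) therefore give eq. (16) again, including its limit at $\omega_0=0$.

Differentiating the Gaussian density in $F$, we can write the result of this section as

$$\mathbb E\int_JM\,dt=\frac{S_J}{\sqrt{2D}}\,\frac1{\kappa_J}\int_0^{\kappa_J}\mathbb E\big[Z_1\,q(t_1,\mu+\sigma(k+Z))\big]\,dk+O\!\left(K^2\zeta\sqrt{|J|/D}\right).\tag{17}$$

It holds for any waveform, interval and initial point satisfying eq. (10).

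## IV. Viscosity in a strong field

We apply eq. (17) to fields that reverse the dipole in each half period $\tau$. Let $\lambda(t+\tau)=-\lambda(t)$. On $(0,\tau)$, let $-\lambda$ be nonnegative, symmetric about $\tau/2$, and nondecreasing up to $\tau/2$. Harmonic fields, square waves and pulses with pauses all belong to this class.

Define the pulse area $\Delta$, the switching time $h$ and the reduced vorticity $\kappa$ by

$$\Delta=\int_0^\tau|\lambda|,\qquad \int_0^h|\lambda|=1,\qquad \kappa=\frac{\omega_0S}{\sqrt{2D}},\qquad S=S_{[-\tau,\tau]}.$$

We assume that

$$\kappa\le\ell,\qquad \mathcal E\equiv\xi e^{-\Delta}+(D\tau)^{1/2}(\lambda_0h)^{1/4}\le\ell^{-p},\tag{18}$$

where $p$ is a sufficiently large absolute constant. The notation $x\lesssim y$ means that $x/y$ is bounded by a fixed power of $\ell$, independent of $p$.

The answer involves $\Phi(k)=\mathbb E\cos\arg(k+Z)$, a function familiar from the theory of noisy signals [15]. Insert $1/|y|=\sqrt{2/\pi}\int_0^\infty e^{-v^2|y|^2/2}dv$, take the Gaussian average, and set $v=\tan\alpha$. This gives

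$$\Phi(k)=\sqrt{\frac2\pi}\,k\int_0^{\pi/2}\cos^2\!\alpha\;e^{-\frac12k^2\sin^2\alpha}d\alpha=\sqrt{\frac\pi8}\,k\,e^{-k^2/4}\left[I_0\!\left(\tfrac{k^2}4\right)+I_1\!\left(\tfrac{k^2}4\right)\right],\tag{19}$$

where $I_0,I_1$ are modified Bessel functions. Differentiation and an integration by parts yield

$$\Phi'(k)=\mathbb E[Z_1\cos\arg(k+Z)]=\sqrt{\frac2\pi}\int_0^{\pi/2}\sin^2\!\alpha\;e^{-\frac12k^2\sin^2\alpha}d\alpha .\tag{20}$$

Thus $\Phi$ is increasing and concave for $k\ge0$, with $\Phi'(0)=\sqrt{\pi/8}$ and $\Phi(\infty)=1$.

Choose $a(0)=\Delta/2$. Then $a$ is even and $a(t+\tau)=-a(t)$. Within a monotone half period, $a$ changes by at least $1$ in any time $h$, and $h\ge1$. Cut a monotone interval $J$ into pieces of length $h$ and sum the resulting geometric series. For either sign of $a$, this gives

$$\int_Je^{a}\le2h\max_Je^{a},\qquad \int_Je^{2a}\le2h\max_Je^{2a},\qquad S_J\le C\sqrt h .\tag{21}$$

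The last bound uses the Cauchy–Schwarz inequality on each piece, and it extends to the union of two monotone intervals. Since $a\ge a(0)-1$ on $[-h,h]$, we also have $S\ge c\sqrt h$.

Put $\varepsilon=\sqrt{Dh}\le\mathcal E$. This is the thermal angular width at a field reversal. Then $\omega_0\le C\ell\varepsilon/h$, so the second condition in eq. (10) holds on all the intervals used below.

Define $t_1$ and $t_0$ by

$$e^{a(t_1)-a(0)}=\varepsilon,\qquad h\le t_1\le\tau/2,\qquad t_0=t_1-\tau .$$

Such a time exists because $\Delta\ge\ell$ and $\varepsilon\ge\xi^{-1/2}$. On both $[0,t_1]$ and $[t_0,t_1]$ we have $c\le\sigma\le C$.

We first show that few particles remain near the pole $w=0$ at time $t_1$. Take $J=[0,t_1]$ and distinguish two kinds of initial point.

- If $|w(0)|\le K^3\varepsilon$, then $b\le CK^3e^{a(t_1)-a(t)}$ and $\delta\le CK^4\varepsilon$. By eq. (12), $w(t_1)$ differs by $\lesssim\varepsilon$ from a Gaussian with bounded density.
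- If $|w(0)|>K^3\varepsilon$, use the opposite chart. There $b\le e^{a(t)-a(0)}/(K^3\varepsilon)+CK\varepsilon$, so $\delta\le CK^{-2}+CK^2D\tau\le1/K$. Since $2b(t_1)<1$, eq. (12) gives $|w(t_1)|>1$.

Hence $\Pr(|w(t_1)|\le x)\lesssim(x+\varepsilon)^2$ for $x\le1$. In the periodic state, $w(t_0)$ has the law of $-1/w(t_1)$. The radius $r_0=|w(t_0)|$ therefore satisfies

$$\Pr(r_0\ge x)\lesssim(x^{-1}+\varepsilon)^2\qquad(x\ge1).\tag{22}$$

Now take the half period $J=[t_0,t_1]$. Here $|\mu|=r_0e^{-\Delta}/\varepsilon^2\le r_0\mathcal E$, and

$$b(t)\le\begin{cases}r_0e^{a(t_0)-a(t)}+CK\varepsilon,&t_0\le t\le0,\\ (r_0+CK)\,e^{a(t_1)-a(t)},&0\le t\le t_1.\end{cases}$$

By eq. (21), $\zeta\le C(r_0+K)\varepsilon$ and $\delta\le CK(r_0+K)\varepsilon+CK^2D\tau$. Thus eq. (10) holds whenever $r_0\le r_*\equiv1/(K^3\varepsilon)$.

We can now determine $q$ at time $t_1$, regarding $f$ as a function of $r$. Since $q$ is bounded and odd in $w$, $|F(0)|\le C|\mu|$. Equation (15) with $w_0=r_0$ then gives

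$$f(t_0,r_0)\lesssim(1+r_0)\mathcal E .$$

For $r_0>r_*$ this bound follows already from $f\le\pi$. The half-period symmetry converts it into

$$\pi-f(t_1,r)=f(t_0,1/r)\lesssim(1+1/r)\mathcal E .$$

The average of $|Z_1|/|\mu+\sigma(k+Z)|$ is bounded uniformly in $\mu$ and $k$. We may therefore replace $q$ by $\pi\cos\psi$ in the expectation in eq. (17), with an error $\lesssim\mathcal E$. Dropping $\mu$ costs at most $Cr_0\mathcal E$. The remainder in eq. (17) is $\lesssim(1+r_0)\sqrt{D\tau}\sqrt{h/D}$. Using eq. (20), we find for $r_0\le r_*$

$$\left|\,\mathbb E\int_JM\,dt-\frac{\pi\Phi(\kappa_J)}{\omega_0}\right|\lesssim(1+r_0)\,\mathcal E\sqrt{h/D}.\tag{23}$$

It remains to average over $w(t_0)$. By eq. (22), $r_0$ restricted to $r_0\le r_*$ has mean $\lesssim1$. The event $r_0>r_*$ has probability $\lesssim\varepsilon^2$. By eq. (8), it contributes $\lesssim\varepsilon^2\tau\sqrt\xi\le\mathcal E^2\sqrt{h/D}$.

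The main term is at least $c\ell^{-1}\sqrt{h/D}$. Equation (21) gives $S_J=S[1+O(\varepsilon)]$, because $a\le a(t_1)$ on the rest of the period. Finally, $\int_J\langle M\rangle\,dt=\tau G$ by symmetry. We have proved that, under the conditions (18),

$$\boxed{\;\Omega_p=\frac\pi\tau\,\Phi(\kappa)\left[1+O(\ell^{\,p}\mathcal E)\right].\;}\tag{24}$$

The relative error is uniform down to zero vorticity. Together with eqs. (3) and (19), this gives the viscosity with no adjustable parameter.

The dipole thus turns through $\pi$ once per half period. The direction of the turn is selected near the field reversal, where the flow competes with thermal noise, and $\Phi$ measures the resulting bias.

For the harmonic field $\lambda=-\lambda_0\sin\omega t$, we have $\tau=\pi/\omega$, $\Delta=2\lambda_0/\omega$ and $h\simeq(2/\lambda_0\omega)^{1/2}$. For any fixed $\gamma\in(0,2)$, the error $\mathcal E$ is bounded by a negative power of $\xi$ throughout the window

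$$D\xi^{1/4}\le\omega\le(2-\gamma)\lambda_0/\ln\xi .$$

In this window, for $\kappa\le\ln\xi$,

$$\Omega_p\simeq\omega\,\Phi(\kappa),\qquad \kappa=\omega_0\left[\frac{\pi I_0(\lambda_0/\omega)^2}{\omega D\,I_0(2\lambda_0/\omega)}\right]^{1/2}\simeq\omega_0\left(\frac{\pi}{\lambda_0\omega D^2}\right)^{1/4}.\tag{25}$$

Here $\simeq$ means that the ratio tends to one as $\xi\to\infty$. At zero shear, eq. (25) reduces to

$$G\simeq\left(\frac{\omega}{\omega_c}\right)^{3/4},\qquad \omega_c=\frac4\pi\,D\,\xi^{1/3}.\tag{26}$$

The viscosity therefore changes sign at $\omega\simeq\omega_c$, whereas the weak-field formula (1) gives $2D$. At the upper end of the window, the gain is of order $\xi^{1/2}(\ln\xi)^{-3/4}$.

At finite vorticity, the curve $\eta_r=0$ has the parametric form

$$\omega\simeq\omega_c\left[\frac{\kappa\,\Phi'(0)}{\Phi(\kappa)}\right]^{4/3},\qquad \omega_0\simeq\omega\,\Phi(\kappa).$$

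For large $\kappa$ it approaches $\omega=\omega_0$, whatever the amplitude. This agrees qualitatively with the simulations of ref. [4], in which $\omega_0=2\pi$ and $\omega_c<1.9$, although their parameters are not asymptotic.

## V. The most negative viscosity

We now bound $G$ for all waveforms and vorticities, including those for which the dipole does not reverse regularly. The first ingredient is a sharp bound on the Gaussian average in eq. (17).

Put $\nu=\mu/\sigma+k=\nu_1+i\nu_2$. Since $0\le f\le\pi$, that average is at most $\pi Q(\nu)$, where

$$Q(\nu)=\mathbb E\,\frac{[Z_1(\nu_1+Z_1)]_+}{|\nu+Z|}$$

and $[\cdot]_+$ denotes the positive part. For fixed $Z_1$, the average over $Z_2$ is a convolution of two symmetric decreasing functions, so it is largest at $\nu_2=0$. By symmetry we may then take $\nu=x\ge0$.

Taking the positive part alters the integrand only for $-x<Z_1<0$, and there by at most $|Z_1|$. Hence

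$$Q(x)\le\Phi'(x)+\frac12\sqrt{\frac2\pi}\left(1-e^{-x^2/2}\right).$$

In eq. (20), use the convexity inequality $e^{-u\sin^2\alpha}\le1-(1-e^{-u})\sin^2\alpha$. It gives

$$\Phi'(x)\le\sqrt{\frac\pi8}-\frac{3\pi}{16}\sqrt{\frac2\pi}\left(1-e^{-x^2/2}\right).$$

Because $3\pi/16>1/2$, we obtain for every $\nu$

$$Q(\nu)\le\sqrt{\pi/8}.\tag{27}$$

Large vorticities are easily excluded. Equation (3) gives $G\le1+1/\omega_0$. For $\omega_0\ge2\sqrt{D\ell}$ this is at most $1+\frac12\sqrt{\xi/\ell}$, which lies below the bound we are about to prove. Assume therefore that $\omega_0<2\sqrt{D\ell}$.

Put $\ell_1=\ell-10\ln\ell$. Divide the time axis into consecutive intervals $J$, ending each as soon as either $\max_Ja-\min_Ja=\ell_1$ or $|J|=4\ell_1$. Since $|\dot a|\le1$, we have $\ell_1\le|J|\le4\ell_1$.

For any initial point, $\ln|w_0|+a(t_0)-a(t)$ varies by at most $\ell_1$ on $J$. It therefore stays below $\ell_1/2$ or stays above $-\ell_1/2$. Use the original chart in the first case and the opposite chart in the second. In the chosen chart,

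$$b\le e^{\ell_1/2}+CK\sqrt{D\ell}\,e^{\ell_1}\le C\sqrt\xi\,\ell^{-5},\qquad \zeta\le C\ell^{-9/2},\qquad \delta\le C\ell^{-5/2}.$$

The Cauchy–Schwarz inequality gives $\omega_0\int_{t_0}^te^a\le4\ell\,s(t)$. Both conditions (10) thus hold, and eqs. (17) and (27) yield

$$\mathbb E\int_JM\,dt\le\frac{\pi^{3/2}}4\sqrt\xi\,(S_J+C).\tag{28}$$

We next bound $S_J$, for either sign of $a$. If $|J|=4\ell_1$, then $S_J\le\sqrt{|J|}=|J|/(2\sqrt{\ell_1})$.

Otherwise $a$ covers a range $\ell_1$ at speed at most one. It must then spend a time at least $\ell_2=\ell_1-\ln\ell$ below the level $\max_Ja-\ln\ell$. The times below this level contribute at most $C$ to $S_J$, because $|J|\le4\ell$ and $\int_Je^{2a}\ge c\max_Je^{2a}$. Applying the Cauchy–Schwarz inequality to the remaining times, we find

$$S_J\le\sqrt{|J|-\ell_2}+C\le\frac{|J|}{2\sqrt{\ell_2}}+C.\tag{29}$$

The last expression bounds $S_J$ in both cases and for every initial point. Average eq. (28) over the periodic state, sum over the intervals, and use $|J|\ge\ell_1$. The result is

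$$G\le\frac{\pi^{3/2}}8\sqrt{\frac\xi\ell}\left(1+C\ell^{-1/2}\right).$$

To attain this bound, let the field take the values $+H,\,0,\,-H,\,0$ in turn. Each pause lasts $\ell/\lambda_0$, and each pulse lasts $[\ell+(p+1)\ln\ell]/\lambda_0$.

With the time origin in the middle of a pause, this waveform belongs to the class of Section IV. In units $\lambda_0=1$ it has

$$\tau=2\ell+O(\ln\ell),\qquad h=1+\ell/2,\qquad S^2=\ell+O(1),\qquad \mathcal E=O(\ell^{-p-1}).$$

At zero shear, eq. (24) gives

$$G=\frac{\pi^{3/2}S}{4\tau\sqrt D}\left[1+O(\ell^{-1})\right]=\frac{\pi^{3/2}}8\sqrt{\frac\xi\ell}\left[1+O\!\left(\frac{\ln\ell}\ell\right)\right].$$

This matches the upper bound. Taking the infimum over all vorticities and all periodic waveforms with peak Langevin parameter at most $\xi$, we conclude that

$$\boxed{\;\inf\eta_r=-\frac{3\pi^{3/2}}{16}\,\eta_0\phi\,\sqrt{\frac{\xi}{\ln\xi}}\left[1+O\!\left((\ln\xi)^{-1/2}\right)\right].\;}\tag{30}$$

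The role of the pauses can be read from eq. (29). During a pause of length $t$, the flow displaces the dipole by $\omega_0t$ while diffusion spreads it by $\sqrt{2Dt}$. The bias of the next turn therefore grows as $\sqrt t$. The turn itself takes a time $\ell/\lambda_0$, and the ratio $\sqrt t/(t+\ell/\lambda_0)$ is largest when pause and turn are equally long.

## VI. Conclusions

The Fokker–Planck theory of the negative viscosity effect can be carried to strong fields without truncating the moment hierarchy. The exact formula (4) gives the bounds (8) at all amplitudes and leads to the non-Newtonian law (24). In a harmonic field, the zero-shear crossover frequency grows as the cube root of the amplitude.

The positive and negative effects differ greatly in size. The increase in viscosity never reaches $\frac32\eta_0\phi$, whereas the largest decrease grows as $\sqrt{\xi/\ln\xi}$, with the constant given in eq. (30).

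These results concern independent rigid dipoles in a linearly polarized field perpendicular to the vorticity. We have not optimized the error constants, and the error bound in eq. (30) decays only logarithmically, so its accuracy at moderate $\xi$ remains to be tested. At any fixed $\phi$, eq. (30) makes the dilute expression $\eta_0(1+\frac52\phi)+\eta_r$ negative for large enough $\xi$. Whether a real suspension then flows spontaneously depends on particle interactions, which this model omits.
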